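\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\allowdisplaybreaks

\begin{document}

\title{Descending Stairs for Online Resource Allocation\\ without Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regret of subgradient methods in online linear programming, and in more general allocation problems with i.i.d.\ requests from an unknown distribution. With $m$ resources these methods need only $O(m)$ memory and time per request, but their known guarantees below $\sqrt T$ require a unique optimal dual price. We assume instead that the dual function has H\"olderian growth, with exponent $\theta$, around a polytope of minimizers. There are three results. First, if the polytope is a point and $\theta\le 1/2$, a staircase of stepsizes that descends and then climbs attains the optimal order of regret. Second, for an arbitrary polytope, one method that does not know the growth parameters has regret $O(1)$ for $\theta>1/2$, polylogarithmic regret for $\theta=1/2$, and regret $\tilde O(T^{(1-2\theta)/(2-2\theta)})$ for $\theta<1/2$. In particular its regret is bounded on every finitely supported instance, degenerate or not. Third, we prove that these exponents are optimal, and that no policy can attain them in general if the polytope is replaced by a disc.
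\end{abstract}

\section{Introduction}
\subsection{Motivation and Background}
Our subject is the online solution of
\begin{equation}\label{prob}
\OPT=\max\Big\{\sum_{t=1}^T r_t:\ \sum_{t=1}^T a_t\le B,\ \ (r_t,a_t)\in\cO_t\Big\}.
\end{equation}
Here $B\in\mathbb R^m$ is a budget. The \emph{request} $\cO_t\subset[0,1]\times[0,1]^m$ is a compact set of options, each consisting of a reward and a consumption vector, and it contains $(0,0)$. The requests are i.i.d.\ with an unknown distribution. A policy knows $T$ and $B$, must choose from $\cO_t$ before seeing $\cO_{t+1}$, and may never exceed the budget. Its \emph{regret} $\Reg$ is the expected difference between $\OPT$ and its total reward. The accept/reject case $\cO_t=\{(0,0),(r,a)\}$ is online linear programming with packing constraints, the basic model of network revenue management and online advertising.

For a price vector $y\ge0$ let
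\[
\varphi_t(y)=\max_{(r,a)\in\cO_t}\{r-\ip ay\},
\]
and call a maximizer a \emph{best response} to $y$. For a budget rate $\rho\approx B/T$ the dual function is
\[
h(y)=\ip\rho y+\E\varphi_1(y),\qquad y\ge0 .
\]
A best response $(r,a)$ gives the stochastic subgradient $\rho-a$ of $h$. We call a policy \emph{first-order} if it stores $O(m)$ numbers and spends $O(m)$ operations and $O(1)$ best responses on each request. Such a policy solves no linear program and keeps no table of request types. The dual subgradient method is first-order and has regret $O(\sqrt T)$ \cite{LSY,BLM}.

Policies that solve linear programs can do far better. The question is whether first-order policies can match them. Following \cite{Gao} we measure the difficulty of an instance by a H\"older error bound,
\begin{equation}\tag{HEB}
h(y)-h^*\ge c\,d(y,\cP)^{1/\theta}\qquad\text{for all } y\in\cY,
\end{equation}
where
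\begin{itemize}
\item $h^*$ is the minimum of $h$ and $\cP$ is its set of minimizers,
\item $d(y,\cP)$ is the Euclidean distance from $y$ to $\cP$,
\item $c>0$ and $\theta\in(0,1]$, and
\item $\cY$ is a box containing $\cP$, defined in Sec.~\ref{secKey}.
\end{itemize}

We call the instance \emph{degenerate} if $\cP$ is not a single point. This happens, for example, when the budget equals the expected demand of the most valuable request types. The optimal price in hindsight then jumps between distant points of $\cP$ according to future noise. Converging to $\cP$ is no longer enough, because a decision that is correct at one point of $\cP$ can be costly at another. We know of no earlier first-order policy with regret $o(\sqrt T)$ on all finitely supported instances.

\subsection{Our Contributions}
Our main tool is the ``descending stairs'' stepsize of Johnstone and Moulin \cite{JM}. It runs the subgradient method with a constant stepsize until the distance recursion stops making progress, and then lowers the stepsize by a fixed factor. Their paper treats deterministic offline minimization. Throughout we write
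\[
p=\frac1{2(1-\theta)},\qquad\text{so that}\qquad 1-p=\frac{1-2\theta}{2-2\theta}\qquad(\theta<1).
\]
This $p$ is also the decay exponent of the stepsize derived in \cite{JM}. Our results are as follows.
\begin{enumerate}
\item If $\cP$ is a point and $\theta\le1/2$, going down the stairs in the first half of the horizon and back up in the second gives regret $O(\log T)$ for $\theta=1/2$ and $O(T^{1-p})$ for $\theta<1/2$. We call this method DU-SG.
\item If $\cP$ is any polytope, the ``centered stairs'' method CS-SG attains the same rates up to logarithms, and regret $O(1)$ for $\theta>1/2$. It does not know $c$, $\theta$ or $\cP$. On finitely supported instances its regret is bounded uniformly over the horizon and over budget rates bounded away from zero. This is our main result.
\item The exponent $1-p$ is optimal among all policies. If $\cP$ is a disc, regret $\Omega(T^{(1-\theta)/2})$ can be unavoidable, so the polytope hypothesis cannot be dropped.
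\end{enumerate}
CS-SG uses descending stairs to locate, very precisely, faces of $\cP$ selected by small random perturbations of the budget. The average of these points puts weight on every vertex that could become optimal in hindsight. Decisions made near the average are safe for all of these vertices at once. Table~\ref{tab} collects the bounds.

\begin{table}[h]
\centering
\caption{Orders of regret under HEB.}\label{tab}
\smallskip
\begin{tabular}{|l||c|c|c|c|}
\hline
& $\theta=1$ & $\frac12<\theta<1$ & $\theta=\frac12$ & $\theta<\frac12$\\ \hline
Gao et al.\ \cite{Gao}, $\cP$ a point & $\log T$ & $\tilde O(T^{\frac{1-\theta}{2-\theta}})$ & $\tilde O(T^{1/3})$ & $\tilde O(T^{\frac{1-\theta}{2-\theta}})$\\
Dual subgradient \cite{LSY,BLM}, any $\cP$ & $\sqrt T$ & $\sqrt T$ & $\sqrt T$ & $\sqrt T$\\ \hline
DU-SG, $\cP$ a point & & & $\log T$ & $T^{1-p}$\\
CS-SG, $\cP$ a polytope & $1$ & $1$ & $\log^{17}T$ & $\tilde O(T^{1-p})$\\ \hline
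Lower bound, $\cP$ a point & & & $\log T$ \cite{Bray} & $T^{1-p}$\\
Lower bound, $\cP$ a disc & & $T^{\frac{1-\theta}2}$ & $T^{1/4}$ & $T^{\frac{1-\theta}2}$\\ \hline
\end{tabular}
\end{table}

Sec.~\ref{secPrior} reviews earlier work, and Sec.~\ref{secKey} derives the two recursions used in the analysis. Sec.~\ref{secDU} treats a unique optimal price. Sec.~\ref{secCenter} constructs central prices, and Sec.~\ref{secCS} uses them to build CS-SG. Sec.~\ref{secRates} gives the resulting rates and states the lower bounds, which are proved in Sec.~\ref{secLower}.

\section{Prior Work on Online Allocation below $\sqrt T$}\label{secPrior}
The closest work is that of Gao et al.\ \cite{Gao}. They introduced HEB into online linear programming, together with the idea of using one price sequence for learning and another for deciding. For a unique optimal price they bound regret plus constraint violation by $O(T^{(1-\theta)/(2-\theta)}\log T)$. Otherwise their bound contains a term of order $\operatorname{diam}(\cP)\sqrt T$. Under nondegeneracy and further regularity, Ma et al.\ \cite{Ma} obtain polylogarithmic regret with gradient steps and infrequent updates of the budget rate. He et al.\ \cite{He} obtain bounded regret with primal--dual updates for finitely many types, again under a nondegeneracy condition.

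Degeneracy has been handled by policies that solve optimization problems along the way. For finitely many types with known probabilities, bounded regret was proved in \cite{AG,BW,VB}. Li, Wang and Zhang \cite{LWZ} allow unknown probabilities and solve only $O(\log\log T)$ linear programs. Their policy records statistics for every type, and each linear program has a variable for every type.

For continuous rewards, re-solving gives nearly logarithmic or logarithmic regret in regular nondegenerate instances \cite{LY,Bray}. Bray \cite{Bray} shows that order $\log T$ is necessary for one resource with uniform rewards. Jiang, Ma and Zhang \cite{JMZ} obtain $O(\log^2T)$ without nondegeneracy, for finitely many consumption vectors and reward densities bounded below. Besbes, Kanoria and Kumar \cite{BKK} found the exponent $1-p$ for one resource whose reward distribution has gaps. Chen and Wang \cite{CW} obtain such rates for re-solving under regularity conditions on the distribution. The policies in these last three papers know the distribution.

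Several of our ingredients are borrowed. Charging each decision against a hindsight solution is the compensated coupling of \cite{VB}. Acting conservatively near a degenerate solution is the principle behind \cite{BW,BKK,JMZ}. Staged subgradient methods appear in \cite{JM,YL}, and with shrinking domains in \cite{JN,XLY}; see \cite{JTZ,WZ} for recent deterministic methods under growth conditions. Staged methods for approximate stationarity appear in \cite{AZ,DD}. Exponential potentials, and the clipping of gradients at a constraint, come from parameter-free online learning \cite{MO,CO}. Random linear perturbations are classical \cite{KV}. The new step is to average perturbed solutions into a price that is safe for every plausible vertex, and to show that the budget can still be controlled from that price.

\section{The Key Recursions}\label{secKey}
\subsection{Assumptions}
\noindent\textbf{Assumption 1.} A number $\rho_{\min}>0$ is known such that $B/T$ and $\rho$ lie in $[\rho_{\min},1]^m$. The set $\cP$ is a polytope. Best responses are selected measurably.

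\medskip
Put $Y=3/\rho_{\min}$ and $\cY=[0,Y]^m$. Since $h(0)\le1$ and $h(y)\ge\ip\rho y$, we have $\cP\subset\cY$. We write $\Pi_Q$ for the projection onto a box $Q$. A best response $(r,a)$ to $y$ is at least as good as $(0,0)$, so
\begin{equation}\label{highprice}
a_iy_i\le r\le1\qquad(i=1,\dots,m).
\end{equation}
For $b\in\mathbb R^m$ and a vertex $v$ of $\cP$ let $\gap_b(v)=\ip bv-\min_{y\in\cP}\ip by$. The growth of $h$ enters through the nonnegative, nondecreasing function
\[
\omega(\beta)=\max_{y\in\cY}\big\{\beta\,d(y,\cP)-(h(y)-h^*)\big\}.
\]
Under HEB,
\begin{equation}\label{omega}
\omega(\beta)\le c^{-\frac\theta{1-\theta}}\beta^{2p}\quad(\theta<1),\qquad\qquad \omega(\beta)=0\ \text{ for }\beta\le c\quad(\theta=1).
\end{equation}
The letter $C$ denotes constants that may change from line to line. They may depend on $m$, $\rho_{\min}$, $\rho$ and the request distribution, but not on $T$ or $B$.

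Our policies \emph{propose} a best response $(r_t,a_t)$ to a price $y_t$ chosen before $\cO_t$ is seen. The proposal is taken if it fits in the remaining budget, and otherwise $(0,0)$ is taken. All updates use the proposals. Time is cut into blocks $I_k=\{t_k+1,\dots,t_{k+1}\}$ of lengths $n_k$, with $t_1=0$, and we put
\[
N_k=\min\{t_k+1,\;T-t_k\}.
\]

\subsection{The Recursions}
The first recursion is the familiar one for squared distances. If $y_{j+1}=\Pi_Q(y_j-\alpha g_j)$ and $u\in Q$, then $\|y_{j+1}-u\|^2\le\|y_j-u\|^2-2\alpha\ip{g_j}{y_j-u}+\alpha^2\|g_j\|^2$. Summing gives
\begin{equation}\label{dist}
\sum_{j=1}^n\ip{g_j}{y_j-u}\le\frac{\|y_1-u\|^2-\|y_{n+1}-u\|^2}{2\alpha}+\frac\alpha2\sum_{j=1}^n\|g_j\|^2 .
\end{equation}

The second concerns the hindsight value. A policy may write off resources whose price is zero, by booking a consumption $\tilde a_t\ge a_t$ with $\ip{\tilde a_t}{y_t}=\ip{a_t}{y_t}$. Define
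\[
B_k=B-\sum_{t\le t_k}\tilde a_t,\qquad
W_k=\min_{y\in\cP}\Big\{\ip{B_k}y+\sum_{t>t_k}\varphi_t(y)\Big\},\qquad
D_t(y)=\varphi_t(y)+\ip{\tilde a_t}y-r_t .
\]
Thus $D_t(y)\ge0$ is the loss of decision $t$ when it is judged at the price $y\ge0$.

\begin{proposition}\label{propKey}
Suppose Assumption 1 holds. Almost surely $\OPT\le W_1$, the minimum in $W_{k+1}$ is attained at a vertex $v_k$ of $\cP$, and
\begin{equation}\label{hind}
W_k\le W_{k+1}+\sum_{t\in I_k}\big(r_t+D_t(v_k)\big).
\end{equation}
Moreover, if $z=\sum_v\mu_vv$ is a convex combination of vertices, then $\mu_vD_t(v)\le D_t(z)$ for every $v$.
\end{proposition}
\begin{proof}
The bound $\OPT\le W_1$ is weak duality. For $y,y'\in\cP$ the quantity $\varphi_t(y)+\varphi_t(y')-2\varphi_t(\frac{y+y'}2)$ is nonnegative. It has mean zero because $h$ is constant on $\cP$. Applying this to a countable dense set of pairs and using continuity, we find that $\varphi_t$ is almost surely affine on $\cP$. So the minimum is attained at a vertex. Also $D_t$ is affine and nonnegative on $\cP$, which gives the last claim. Using $y=v_k$ in $W_k$ gives $W_k\le W_{k+1}+\sum_{t\in I_k}(\varphi_t(v_k)+\ip{\tilde a_t}{v_k})$, which is \eqref{hind}.
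\end{proof}

\section{Down-and-Up Stairs for a Unique Optimal Price}\label{secDU}
\subsection{The Method}
The blocks below grow until the middle of the horizon and then shrink, so the stepsize descends and then climbs. Each block hands its surplus $s_k$ to the next one.

\medskip
\noindent\textbf{Algorithm DU-SG.} Given $A>0$, $p$ and $\rho=B/T$, set $z_1=s_0=0$. For $k=1,2,\dots$, while $t_k<T$:
\begin{enumerate}
\item Set $n_k=\lceil N_k/2\rceil$, $\alpha_k=An_k^{-p}$, $q_k=\rho+s_{k-1}/n_k$ and $y=z_k$.
\item For $t\in I_k$, set $y_t=y$, propose $(r_t,a_t)$, and update $y\leftarrow\Pi_\cY(y-\alpha_k(q_k-a_t))$.
\item Set $s_k=(z_k-y)/\alpha_k$ and $z_{k+1}=\frac1{n_k}\sum_{t\in I_k}y_t$.
\end{enumerate}

\begin{theorem}\label{thmDU}
Suppose Assumption 1 holds with $B=T\rho$ and $\cP=\{y^*\}$, and HEB holds with $\theta\le1/2$. Fix $A\ge6\max\{1/c,\,Y/\rho_{\min}\}$. Then DU-SG has regret $O(\log T)$ if $\theta=1/2$, and $O(T^{1-p})$ if $\theta<1/2$.
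\end{theorem}
\begin{proof}
Here $C$ may depend on $A$. Let there be $L$ blocks. We have $n_1=n_L=1$, and consecutive lengths differ by a factor of at most $3$. The numbers $N_k$ grow geometrically in the first half of the horizon and shrink geometrically in the second. Since $p\le1$,
\begin{equation}\label{surplus}
\|s_k\|_\infty\le Y/\alpha_k\le Yn_k/A\le\rho_{\min}n_{k+1}/2\qquad(k<L).
\end{equation}
Hence $q_k\in[\rho_{\min}/2,2]^m$ for all $k$.

\medskip\noindent\textbf{Feasibility.}
Suppose $\alpha_k\le1$. By \eqref{highprice} a price coordinate that is at least $2/\rho_{\min}$ does not increase. Any other coordinate increases by at most $1$. So the upper bound $Y$ never cuts a step, and
\[
\sum_{t\in I_k}a_t\le n_kq_k-s_k=n_k\rho+s_{k-1}-s_k .
\]
Only boundedly many blocks have $\alpha_k>1$, and for them this holds up to an additive $C$. By \eqref{surplus}, the proposals up to time $t_{k+1}<T$ use at most $t_{k+1}\rho_i+\rho_{\min}(T-t_{k+1})/2+C$ of resource $i$. Thus all but the last $C$ proposals are taken.

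\medskip\noindent\textbf{Regret.}
Apply \eqref{dist} to block $k$ with $u=0$. The block ends at $z_k-\alpha_ks_k$, so
\[
\sum_{t\in I_k}\ip{\rho-a_t}{y_t}\le\ip{s_k}{z_k}-\ip{s_{k-1}}{z_{k+1}}-\frac{\alpha_k}2\|s_k\|^2+Cn_k^{1-p}.
\]
Sum over $k$, put $z_{L+2}=0$, and maximize over each $s_k$. With $x_k=\|z_{k+1}-y^*\|$ we get
\[
\sum_{t}\ip{\rho-a_t}{y_t}\le\sum_k\Big(\frac{\|z_k-z_{k+2}\|^2}{2\alpha_k}+Cn_k^{1-p}\Big)
\le C+\sum_k\Big(\frac6An_k^px_k^2+Cn_k^{1-p}\Big).
\]
Next, $\E\,\OPT\le Th^*$ and $\E r_t=\E[h(y_t)-\ip{\rho-a_t}{y_t}]$. Convexity and HEB give $\sum_{t\in I_k}(h(y_t)-h^*)\ge cn_kx_k^{1/\theta}$. Since $6/A\le c$,
\[
\Reg\le C+\sum_k\E\Big[c\big(n_k^px_k^2-n_kx_k^{1/\theta}\big)+Cn_k^{1-p}\Big].
\]
Note that $p(1-2\theta)=1-p$. The inner difference is therefore nonpositive if $x_k\ge n_k^{-\theta p}$, and at most $n_k^{1-p}$ otherwise. So $\Reg\le C\sum_kn_k^{1-p}$, which gives both bounds.
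\end{proof}

\subsection{Discussion}
The proof compares the policy with the fluid value $Th^*$. In a degenerate instance $Th^*-\E\,\OPT$ is typically of order $\sqrt T$, so this comparison cannot succeed. We must use Proposition~\ref{propKey} instead. Its last claim says what to look for: a point of $\cP$ that has substantial weight on the unknown vertex $v_k$.

\section{Descending Stairs to a Central Price}\label{secCenter}
For an integer $N\ge1$ define
\begin{equation}\label{params}
\ell=\lceil\log_2(2N)\rceil,\qquad n=\Big\lceil\frac N{\ell^2}\Big\rceil,\qquad K=\Big\lfloor\frac n{4\ell^3}\Big\rfloor,\qquad\sigma=\frac{\ell^4}{\sqrt N},\qquad\lambda=\ell^2\sigma .
\end{equation}
The phrase ``for large $N$'' means for $N\ge N_0$, where $N_0$ depends only on the same data as $C$. The constants in the lemmas do not depend on $N_0$. The next two procedures observe requests but make no allocation decisions.

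\medskip
\noindent\textbf{Procedure Stairs$(q')$.} Set $u_0=0$. For $j=1,\dots,4\ell$:
\begin{enumerate}
\item Set $R_j=2^{1-j}Y$ and $Q_j=\{y\in\cY:\|y-u_{j-1}\|_\infty\le R_j\}$.
\item Starting from $y=u_{j-1}$, take $K$ steps $y\leftarrow\Pi_{Q_j}\big(y-R_jK^{-1/2}(q'-a)\big)$. At each step, $a$ is the consumption of a best response to $y$ in a new request.
\item Let $u_j$ be the average of the $K$ prices at which best responses were computed.
\end{enumerate}
Return $u_{4\ell}$.

\medskip
\noindent\textbf{Procedure Center$(q)$.} Draw $e_1,\dots,e_{\ell^2}$ independently and uniformly from $[-\ell\sigma,\ell\sigma]^m$, one at a time. Run Stairs$(q+e_i)$ for each, and return the average of the outputs. If $K=0$, return $0$.

\medskip
Center uses at most $n$ requests. The perturbed dual function can be almost flat along $\cP$, so it has no useful error bound. The stairs nevertheless converge linearly, up to a small error in the \emph{slope}.

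\begin{lemma}\label{lemStairs}
Let $q'\in[-1,3]^m$ and $F(y)=\ip{q'}y+\E\varphi_1(y)$. For large $N$, with probability at least $1-4\ell N^{-5}$, the output $\hat y$ of Stairs$(q')$ satisfies
\[
F(y)\ge F(\hat y)-N^{-4}-C\sigma\|y-\hat y\|\qquad\text{for all }y\in\cY .
\]
\end{lemma}
\begin{proof}
Consider stair $j$, and let $u$ minimize $F$ on $Q_j$. The sampled function $F_t(y)=\ip{q'}y+\varphi_t(y)$ is convex and $C$-Lipschitz, with subgradient $q'-a$. By \eqref{dist}, the sum of $F_t(y)-F_t(u)$ over the $K$ steps is at most $CR_j\sqrt K$. Replacing $F_t$ by $F$ adds martingale differences bounded by $CR_j$. By the Azuma--Hoeffding inequality and convexity, with probability at least $1-N^{-5}$,
\begin{equation}\label{onestair}
F(u_j)\le\min_{Q_j}F+\gamma R_j,\qquad\gamma=C\sqrt{\ell/K}\le C\sigma/\ell .
\end{equation}
Assume \eqref{onestair} for all $j$. We show by induction that
\begin{equation}\label{slope}
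F(y)\ge F(u_j)-\gamma R_j-2(j-1)\gamma\|y-u_j\|_\infty\qquad\text{for all }y\in\cY .
\end{equation}
For $j=1$ this holds because $Q_1=\cY$. Suppose it holds for $j$. If $y\in Q_{j+1}$, the claim for $j+1$ follows from \eqref{onestair}. Otherwise let $y'$ be the point of the segment $[u_j,y]$ with $\|y'-u_j\|_\infty=R_{j+1}$. By \eqref{slope}, $F(y')-F(u_j)\ge-2j\gamma R_{j+1}$. Convexity along the segment gives
\[
F(y)\ge F(y')-2j\gamma\|y-y'\|_\infty .
\]
Now $F(y')\ge F(u_{j+1})-\gamma R_{j+1}$ by \eqref{onestair}, and $\|y-y'\|_\infty=\|y-u_j\|_\infty-R_{j+1}\le\|y-u_{j+1}\|_\infty$. This completes the induction. Finally take $j=4\ell$, and note that $\gamma R_{4\ell}\le N^{-4}$ for large $N$.
\end{proof}

We will use Hoffman's bound \cite{Hof}. For a fixed coefficient matrix there is a constant $H$ with the following property. For every right-hand side that makes the system of linear equations and inequalities feasible, the distance from any point to the solution set is at most $H$ times the norm of that point's constraint violation.

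\begin{lemma}\label{lemCenter}
Suppose Assumption 1 holds. Let $q\in[0,2]^m$, $b=q-\rho$ and $\eta=N^{-4}+\omega(\|b\|+\lambda)$. For large $N$, with probability at least $1-N^{-3}$, the output $\hat z$ of Center$(q)$ has the following property. There is a convex combination $z=\sum_v\mu_vv$ of vertices of $\cP$ such that
\begin{enumerate}
\item[(i)] $\|\hat z-z\|\le C\eta/\sigma$,
\item[(ii)] $\ip b{z-y}\le C\ell\sigma\|z-y\|$ for all $y\in\cP$,
\item[(iii)] $\mu_v\ge\ell^{-2}$ for every vertex with $\gap_b(v)\le\sqrt\ell\,\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that Lemma~\ref{lemStairs} succeeds in all $\ell^2$ runs. Fix run $i$, with output $\hat y$, and put $b'=b+e_i$, so that $F=h+\ip{b'}\cdot$. Let $z'$ be the projection of $\hat y$ on $\cP$, and let $\delta=\|\hat y-z'\|$. Let $C_1$ be the constant of Lemma~\ref{lemStairs}. For $y\in\cP$ that lemma gives
\[
\ip{b'}{z'-y}\le C_1\sigma\|y-z'\|+N^{-4}+(\|b'\|+C_1\sigma)\delta-(h(\hat y)-h^*).
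\]
For large $N$ we have $\|b'\|+(C_1+1)\sigma\le\|b\|+\lambda$. Hence
\begin{equation}\label{onP}
\ip{b'}{z'-y}+\sigma\delta\le C_1\sigma\|y-z'\|+\eta\qquad\text{for all }y\in\cP .
\end{equation}
Put $C_2=1+C_1\operatorname{diam}\cP$, and call a vertex \emph{bad} if $\gap_{b'}(v)>C_2\sigma$. Write $z'$ as a convex combination of vertices, and let $w$ be the total weight of the bad ones. Move this weight to a vertex with $\gap_{b'}=0$, and call the resulting point $z^{(i)}$. Then $\ip{b'}{z'-z^{(i)}}\ge wC_2\sigma$ and $\|z'-z^{(i)}\|\le w\operatorname{diam}\cP$. So \eqref{onP} gives $w+\delta\le\eta/\sigma$, and therefore $\|\hat y-z^{(i)}\|\le C\eta/\sigma$. Let $z$ be the average of the points $z^{(i)}$, and let $\mu$ be the average of their weight vectors. This proves (i).

Since $\|e_i\|\le\sqrt m\,\ell\sigma$, every vertex with $\mu_v>0$ has $\gap_b(v)\le C\ell\sigma$. Let $y\in\cP$. Apply Hoffman's bound at the point $\mu$ to the system $\mu'\ge0$, $\sum_v\mu'_v=1$, $\sum_v\mu'_vv=y$. It yields a solution with $\|\mu-\mu'\|_1\le C\|z-y\|$. Gaps are nonnegative, so
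\[
\ip b{z-y}=\sum_v(\mu_v-\mu'_v)\gap_b(v)\le C\ell\sigma\|\mu-\mu'\|_1 .
\]
This proves (ii).

Every vertex $v$ is the unique minimizer over $\cP$ of some linear function. Hence there are constants $\gamma_0,\pi_0>0$ such that, for each $v$ and $i$, with probability at least $\pi_0$ we have $\ip{e_i}{v'-v}\ge\gamma_0\ell\sigma$ for all vertices $v'\ne v$. Suppose this happens and $\gap_b(v)\le\sqrt\ell\,\sigma$. Then $\ip{b'}{v'-v}\ge(\gamma_0\ell-\sqrt\ell)\sigma>C_2\sigma$ for large $N$. So all other vertices are bad, and $z^{(i)}=v$. Thus (iii) fails with probability at most $C(1-\pi_0)^{\ell^2}$. Adding $4\ell^3N^{-5}$ for the failures of Lemma~\ref{lemStairs} gives at most $N^{-3}$ for large $N$.
\end{proof}

\section{The Centered Stairs Method for Degenerate Instances}\label{secCS}
\subsection{The Method}
Decisions in each block are made near the center learned in the preceding block. The price leaves the center appreciably only when consumption departs from its target at a rate of order $\lambda$. With the parameters \eqref{params}, define
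\[
\Phi_j(S)=N^{-2}\exp\big(-2\lambda j/\sqrt N\big)\cosh\big(\|S\|/\sqrt N\big).
\]

\noindent\textbf{Algorithm CS-SG.} Set $q_1=B/T$ and $\hat z_1=0$. For $k=1,2,\dots$, while $t_k<T$, use the parameters \eqref{params} with $N=N_k$, marked by a subscript $k$ when needed.
\begin{enumerate}
\item Run Center$(q_k)$ on the requests of $I_k$ as they arrive. Call its output $\hat z_{k+1}$.
\item At the same time set $S_0=0$, and for $j=1,\dots,n_k$, with $t=t_k+j$:
\begin{enumerate}
\item Set $x_t=\hat z_k-\nabla\Phi_j(S_{j-1})$ and $y_t=\Pi_\cY(x_t)$, and propose $(r_t,a_t)$.
\item Book $\tilde a_{t,i}=\max\{a_{t,i},q_{k,i}\}$ if $y_{t,i}=0$, and $\tilde a_{t,i}=a_{t,i}$ otherwise.
\item Set $g_t=q_k-\tilde a_t$ and $S_j=S_{j-1}+g_t$.
\end{enumerate}
\item If $t_{k+1}<T$, set $q_{k+1}=q_k+S_{n_k}/(T-t_{k+1})$.
\end{enumerate}
The policy is first-order, with at most two best responses per request. Its only inputs are $T$, $B$ and $\rho_{\min}$. By induction $B_k=(T-t_k)q_k$.

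\begin{lemma}\label{lemControl}
If $N=N_k$ is large and $q_k\in[\rho_{\min}/2,2]^m$, then for every sequence of requests
\[
\sum_{t\in I_k}\big(\ip{g_t}{y_t-\hat z_k}+\lambda\|y_t-\hat z_k\|\big)\le N^{-2}
\qquad\text{and}\qquad\|S_n\|\le3\lambda n .
\]
\end{lemma}
\begin{proof}
We have $\|g_t\|\le2\sqrt m$, $\|\nabla\Phi_j\|\le\Phi_j/\sqrt N$ and $\|\nabla^2\Phi_j\|\le\Phi_j/N$. For large $N$, $\Phi_j$ changes by a factor of at most $2$ along one step. Taylor's theorem gives
\[
\Phi_j(S_j)\le(1+4m/N)\,\Phi_j(S_{j-1})-\ip{g_t}{x_t-\hat z_k}.
\]
Also $\Phi_{j-1}\ge(1+2\lambda/\sqrt N)\Phi_j$, and $4m/N\le\lambda/\sqrt N$ for large $N$. Hence
\begin{equation}\label{pot}
\ip{g_t}{x_t-\hat z_k}+\lambda\|x_t-\hat z_k\|\le\Phi_{j-1}(S_{j-1})-\Phi_j(S_j).
\end{equation}
If $x_{t,i}<0$, then $g_{t,i}\le0$ by the booking rule. If $x_{t,i}>Y$, then $g_{t,i}\ge0$ by \eqref{highprice}. So $\ip{g_t}{x_t-y_t}\ge0$. Also $\|y_t-\hat z_k\|\le\|x_t-\hat z_k\|$. Thus \eqref{pot} holds with $y_t$ in place of $x_t$, and the sum in the lemma is at most $N^{-2}-\Phi_n(S_n)$.

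This proves the first claim. The sum is at least $-Cn$, so $\Phi_n(S_n)\le CN$. Therefore $\|S_n\|\le2\lambda n+C\ell\sqrt N$. The second claim follows because $\lambda n\ge\ell^4\sqrt N$.
\end{proof}

\begin{theorem}\label{thmCS}
Suppose Assumption 1 holds, and let $\Delta=\|B/T-\rho\|$. Then CS-SG satisfies
\[
\Reg\le C+C\sum_{j=1}^T\log^4(2j)\;\omega\Big(\Delta+C\,\frac{\log^6(2j)}{\sqrt j}\Big).
\]
\end{theorem}
\begin{proof}
Call block $k$ \emph{long} if $N_k\ge N_0$. We may assume that $T$ is large compared with $N_0$, since $\Reg\le T$. The long blocks form an interval $k_0\le k\le k_1$, with $t_{k_0+1}\le4N_0$ and $T-t_{k_1+1}<N_0$. In a long block $n_k\le N_k/2$. So for $t\in I_k$ the number $j_t=\min\{t,T-t+1\}$ is within a factor $2$ of $N_k$, and the parameters of consecutive long blocks agree up to constant factors. Put $b_k=q_k-\rho$ and $\Lambda(x)=\log^6(2x)/\sqrt x$.

\medskip\noindent\textbf{Step 1: the budget rate.}
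We show by induction that $q_k\in[\rho_{\min}/2,2]^m$ for $k\le k_1+1$, and that long blocks satisfy
\begin{equation}\label{rates}
\|q_{k+1}-q_k\|\le C\sigma_k,\qquad\|q_k-q_1\|+\|q_{k+1}-q_1\|\le C\lambda_k .
\end{equation}
Before block $k_0$ the total change in $q$ is at most $CN_0/T\le T^{-1/2}$. In a long block, Lemma~\ref{lemControl} gives $\|q_{k+1}-q_k\|\le3\lambda_kn_k/(T-t_{k+1})$. This is at most $C\sigma_k$, and also at most $C\sum_{t\in I_k}\Lambda(j_t)/(T-t+1)$.

Add the latter bounds over the long blocks up to $k$. The terms with $t\le T/2$ contribute at most $C\Lambda(T)$. The others contribute at most $C\sum_{j\ge N_k/2}\Lambda(j)/j\le C\Lambda(N_k)$. Since $T^{-1/2}+\Lambda(T)\le C\Lambda(N_k)\le C\lambda_k$, we obtain \eqref{rates}. For $N_0$ large, $C\lambda_k\le\rho_{\min}/2$, which closes the induction.

In particular $B_{k_1+1}\ge0$, so every proposal up to time $t_{k_1+1}$ is taken. Moreover $W_{k_1+1}\le CN_0$, and $D_t\le C$ on $\cY$ up to that time. Summing \eqref{hind} gives
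\begin{equation}\label{sumblocks}
\Reg\le CN_0+\sum_{k=k_0+1}^{k_1}\E\sum_{t\in I_k}D_t(v_k).
\end{equation}
Fix $k$ in this range and drop its subscript from the parameters.

\medskip\noindent\textbf{Step 2: the center has weight on $v_k$.}
Let $\mathcal A$ be the event that Lemma~\ref{lemCenter} succeeds in block $k-1$, and let $z=\sum_v\mu_vv$ be the point it provides. Both are determined before block $k$ starts.

Let $\tau=T-t_{k+1}\ge N/2$. For each vertex $v$ we have $\E\varphi_t(v)=h^*-\ip\rho v$ and $\varphi_t(v)\in[0,1]$. By Hoeffding's inequality, with probability at least $1-N^{-3}$, the average of $\varphi_t(v)$ over $t>t_{k+1}$ is within $\sigma$ of its mean for every vertex. Since $B_{k+1}=\tau q_{k+1}$, the definition of $v_k$ then gives $\gap_{b_{k+1}}(v_k)\le2\sigma$. By \eqref{rates},
\[
\gap_{b_{k-1}}(v_k)\le C\sigma\le\sqrt{\ell_{k-1}}\,\sigma_{k-1}.
\]
If $\mathcal A$ also occurs, then $\mu_{v_k}\ge\ell_{k-1}^{-2}$ by (iii). The last claim of Proposition~\ref{propKey} and $D_t\ge0$ now yield
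\begin{equation}\label{tocenter}
\E\sum_{t\in I_k}D_t(v_k)\le C\ell^2\,\E\Big[1_{\mathcal A}\sum_{t\in I_k}D_t(z)\Big]+CN^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the loss at the center.}
Condition on the history before block $k$, and suppose $\mathcal A$ occurs. Since $r_t=\varphi_t(y_t)+\ip{\tilde a_t}{y_t}$,
\[
D_t(z)=\varphi_t(z)-\varphi_t(y_t)+\ip{q_k-g_t}{z-y_t}.
\]
The request $\cO_t$ is independent of $z$ and $y_t$. Therefore
\begin{equation}\label{loss}
\E\sum_{t\in I_k}D_t(z)=\E\sum_{t\in I_k}\Big[\ip{g_t}{y_t-z}+\ip{b_k}{z-y_t}-(h(y_t)-h^*)\Big].
\end{equation}
Both parts of Lemma~\ref{lemControl} and the triangle inequality give
\begin{equation}\label{first}
\sum_{t\in I_k}\ip{g_t}{y_t-z}\le N^{-2}+4\lambda n\|\hat z_k-z\|-\lambda\sum_{t\in I_k}\|y_t-z\| .
\end{equation}
Let $y_t'$ be the projection of $y_t$ on $\cP$, so that $\|z-y'_t\|\le\|z-y_t\|$. By (ii) and \eqref{rates},
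\begin{equation}\label{second}
\ip{b_k}{z-y_t}\le C\ell\sigma\|z-y'_t\|+\|b_k\|\,d(y_t,\cP)\le\lambda\|z-y_t\|+\|b_k\|\,d(y_t,\cP),
\end{equation}
because $C\ell\sigma\le\ell^2\sigma=\lambda$ for large $N$. Insert \eqref{first} and \eqref{second} into \eqref{loss}. The terms $\lambda\|y_t-z\|$ cancel. Using the definition of $\omega$, then (i) and \eqref{rates},
\[
\E\sum_{t\in I_k}D_t(z)\le N^{-2}+4\lambda n\|\hat z_k-z\|+n\,\omega(\|b_k\|)
\le N^{-2}+Cn\ell^2\big(N^{-4}+\omega(\Delta+C\lambda)\big).
\]

\medskip\noindent\textbf{Step 4: summation.}
By \eqref{tocenter}, block $k$ contributes at most $C\ell_k^4N_k^{-2}+Cn_k\ell_k^4\,\omega(\Delta+C\lambda_k)$ to \eqref{sumblocks}. Each value of $N_k$ occurs at most twice, so the first terms have a bounded sum. The second term is at most $C\sum_{t\in I_k}\log^4(2j_t)\,\omega(\Delta+C\Lambda(j_t))$, and each value of $j_t$ occurs at most twice. Absorbing $N_0$ into $C$ finishes the proof.
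\end{proof}

\subsection{Discussion}
Three scales appear in the proof. The statistical error is of order $\sigma$. The perturbations have size $\ell\sigma$, which is enough to reach every plausible vertex. The threshold $\ell^2\sigma$ exceeds the remaining slope along $\cP$, so the decision price does not slide away from the center.

The extra factors of $\ell$ dominate the unknown geometric constants of $\cP$, and this is why no tuning is needed. The cost is that $N_0$, and hence the additive constant, can be exponential in those constants. We have not optimized the logarithmic factors, and we make no claim about practical performance.

\section{Regret Rates and Their Optimality}\label{secRates}
\subsection{Upper Bounds}
\begin{corollary}\label{corHEB}
Suppose Assumption 1 and HEB hold, and $\|B-T\rho\|\le\sqrt T$. Then CS-SG has regret $O(1)$ if $\theta>1/2$, $O(\log^{17}T)$ if $\theta=1/2$, and $O(T^{1-p}\log^{16}T)$ if $\theta<1/2$.
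\end{corollary}
\begin{proof}
We have $\Delta\le j^{-1/2}$ for $j\le T$. If $\theta<1$, then by \eqref{omega} the $j$th term in Theorem~\ref{thmCS} is at most $Cj^{-p}\log^{4+12p}(2j)$. If $\theta=1$, only boundedly many terms are nonzero.
\end{proof}

\begin{corollary}\label{corFinite}
Suppose there are finitely many possible requests, each with finitely many options. For every $\rho_{\min}>0$ there is a constant that bounds the regret of CS-SG for all $T$ and all $B$ with $B/T\in[\rho_{\min},1]^m$.
\end{corollary}
\begin{proof}
Fix $\rho\in[\rho_{\min},1]^m$. The function $h$ is polyhedral. So $\cP$ is a polytope and, by Hoffman's bound, HEB holds with $\theta=1$ and some $c>0$. If $\|B/T-\rho\|<c/2$, only boundedly many terms in Theorem~\ref{thmCS} are nonzero, and each is bounded. Finitely many such neighborhoods cover $[\rho_{\min},1]^m$, and the algorithm does not depend on $\rho$.
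\end{proof}

The next corollary covers network revenue management with continuous rewards. It allows gaps in their support and densities that vanish polynomially.

\begin{corollary}
Consider accept/reject requests with finitely many consumption vectors $a^1,\dots,a^J$. Suppose that, given $a=a^j$, the support of $r$ is a finite union of points and intervals. Suppose also that every open subinterval of length $x$ has probability at least $c'x^{1+\zeta}$, where $c'>0$ and $\zeta\ge0$. Then for every $\rho\in[\rho_{\min},1]^m$ the set $\cP$ is a polytope and HEB holds with $\theta=1/(2+\zeta)$. Consequently, for $B=T\rho$, CS-SG has regret $\tilde O(T^{\zeta/(2+2\zeta)})$.
\end{corollary}
\begin{proof}
Write $h(y)=\ip\rho y+\sum_j\pi_j\phi_j(\ip{a^j}y)$, where $\pi_j>0$ and $\phi_j(s)=\E[(r-s)_+\mid a=a^j]$. Fix $y^*\in\cP$ and put $s_j=\ip{a^j}{y^*}$. By optimality there are $u_j\in\partial\phi_j(s_j)$ such that $\nu=\rho+\sum_j\pi_ju_ja^j$ satisfies $\nu\ge0$ and $\ip\nu{y^*}=0$. Then
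\[
h(y)-h^*=\ip\nu y+\sum_j\pi_j\psi_j(\ip{a^j}y),\qquad\psi_j(s)=\phi_j(s)-\phi_j(s_j)-u_j(s-s_j)\ge0 .
\]
The zero set $Z_j$ of $\psi_j$ is a closed interval, so $\cP$ is a polytope.

Let $e$ be a finite right endpoint of $Z_j$. The right derivative of $\psi_j$ at $e+x$ equals its right derivative at $e$ plus $\Pr(e<r\le e+x\mid a=a^j)$. If the derivative at $e$ is positive, $\psi_j$ grows linearly. Otherwise this probability is positive for all $x>0$. Then $(e,e+x)$ lies in an interval of the support for small $x$, and the probability is at least $c'x^{1+\zeta}$. Left endpoints are symmetric. By convexity, $\psi_j(s)\ge c''d(s,Z_j)^{2+\zeta}$ on bounded sets. Hoffman's bound for the system $y\in\cY$, $\ip\nu y=0$, $\ip{a^j}y\in Z_j$ now gives HEB.
\end{proof}

\subsection{Lower Bounds}
\begin{theorem}\label{thmLower}
Let $m=2$, $\rho=(\frac12,\frac12)$ and $B=T\rho$. In each case below there is a request distribution satisfying HEB with exponent $\theta$ for which the bound holds for every policy, even one that knows the distribution.
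\begin{enumerate}
\item If $0<\theta<1/2$, with $\cP$ a point: $\Reg=\Omega(T^{1-p})$.
\item If $0<\theta<1$, with $\cP$ a disc: $\Reg=\Omega(T^{(1-\theta)/2})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sec.~\ref{secLower}.
\end{proof}

Together with \cite{Bray} for $\theta=1/2$, part 1 shows that Theorem~\ref{thmDU} is optimal. It also shows that Corollary~\ref{corHEB} is optimal up to logarithms. Since $(1-\theta)/2>\max\{0,1-p\}$, part 2 shows that the growth exponent alone does not give these rates, and that the shape of $\cP$ matters. The requests in these constructions offer a continuum of options. We do not determine the optimal regret for general curved solution sets.

\section{Proof of Theorem \ref{thmLower}}\label{secLower}
Take $\varepsilon=0$ for part 1 and $\varepsilon=1/10$ for part 2. Put $y_0=(\frac14,\frac14)$ and
\[
\chi(u)=\varepsilon\|u\|+\tfrac1{100}\|u\|^{2p},\qquad\chi^*(w)=\max_{\|u\|\le1/8}\{\ip wu-\chi(u)\}.
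\]
Let the $\xi_t$ be independent and uniform on $\{\pm\frac1{16}\}^2$. Besides $(0,0)$, request $t$ offers, for each $\|u\|\le1/8$, the option
\[
a=\rho+\xi_t+u,\qquad r=\tfrac14+\ip{y_0}a-\chi(u).
\]
These options lie in $[0,1]^3$, and $\varphi_t(y_0-w)=\max\{0,\frac14+\ip w{\rho+\xi_t}+\chi^*(w)\}$. For $\|w\|\le1/8$ the second argument is at least $0.15$. Hence $h(y_0-w)\ge\frac12+\chi^*(w)$, with equality for $\|w\|\le1/8$. The function $\chi^*$ vanishes for $\|w\|\le\varepsilon$. On bounded sets it is at least a constant times $(\|w\|-\varepsilon)_+^{1/\theta}$. So $\cP$ is the disc of radius $\varepsilon$ about $y_0$, and HEB holds.

\medskip\noindent\textbf{A pathwise bound.}
Let $\Xi=\sum_t\xi_t$ and $\bar u=-\Xi/T$. Choosing $u=\bar u$ at all times uses exactly the budget, so $\OPT\ge T(\frac12-\chi(\bar u))$. Let $w=\nabla\chi(\bar u)$, or $w=0$ if $\bar u=0$. Then $\|w\|\le1/8$. For $y=y_0-w$, whose coordinates are at least $1/8$,
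\[
\ip By+\sum_t\varphi_t(y)=T\big(\tfrac12-\chi(\bar u)\big).
\]
Let $(r_t,a_t)$ be the options taken by any policy, and put $u_t=a_t-\rho-\xi_t$. Define the convex function
\[
E(u)=\chi(u)-\chi(\bar u)-\ip w{u-\bar u}\ge0 .
\]
For a nonzero option, $\varphi_t(y)+\ip{a_t}y-r_t=E(u_t)$. For the option $(0,0)$ the left side is at least $0.15$, while $E(u_t)\le0.3$.

Fix $\tau<T$. Let $U_1$ be the sum of the first $T-\tau$ vectors $u_t$, and let $U_2$ be the sum of the rest. The unused budget is $-(\Xi+U_1+U_2)\ge0$. By convexity,
\begin{equation}\label{pathwise}
\OPT-\sum_tr_t\ge\frac18\|\Xi+U_1+U_2\|+\frac{T-\tau}2E\Big(\frac{U_1}{T-\tau}\Big)+\frac\tau2E\Big(\frac{U_2}\tau\Big).
\end{equation}
All three terms are nonnegative. It therefore suffices to bound the right side from below on an event of probability $1/2$.

Let a unit vector $\nu$ and a number $x$ be determined by the first $T-\tau$ rounds. Each $\ip\nu{\xi_t}$ with $t>T-\tau$ has conditional variance $1/256$. By the Berry--Esseen theorem and Chebyshev's inequality, there is $c_0>0$ such that, for large $\tau$, with probability at least $1/2$,
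\begin{equation}\label{event}
c_0\sqrt T\le\|\Xi\|\le\sqrt T\qquad\text{and}\qquad|\ip\nu\Xi-x|\ge c_0\sqrt\tau .
\end{equation}

\medskip\noindent\textbf{Case 1: $\varepsilon=0$.}
Take $\tau=\lceil T/2\rceil$, any fixed $\nu$, and $x=-T\ip\nu{U_1}/(T-\tau)$. On \eqref{event},
\[
\|\bar u\|\le T^{-1/2}\qquad\text{and}\qquad\Big\|\frac{U_1}{T-\tau}-\bar u\Big\|\ge\frac{c_0}2T^{-1/2}.
\]
The function $\|\cdot\|^{2p}$ is $C^1$ and strictly convex. By compactness, its Bregman divergence is bounded away from zero when the base point lies in the unit ball and the other point is at distance $c_0/2$ from it. By convexity the same holds at larger distances. By homogeneity, $E(U_1/(T-\tau))=\Omega(T^{-p})$, and \eqref{pathwise} is $\Omega(T^{1-p})$.

\medskip\noindent\textbf{Case 2: $\varepsilon=1/10$.}
Take $\tau=\lceil T^{1-\theta/2}\rceil$, $\nu\perp U_1$ and $x=0$. On \eqref{event}, at least one of $\|U_1\|$, $\|U_2\|$ and $\|\Xi+U_1+U_2\|$ is at least $c_0\sqrt T/3$.

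Suppose it is $\|U_1\|$, and let $\vartheta$ be the angle between $U_1$ and $\bar u$. Then $|\sin\vartheta|\ge c_0\sqrt{\tau/T}$. Keeping only the part of $E$ that comes from $\varepsilon\|u\|$ gives
\[
(T-\tau)E\Big(\frac{U_1}{T-\tau}\Big)\ge\varepsilon\|U_1\|(1-\cos\vartheta)\ge\frac\varepsilon2\|U_1\|\sin^2\vartheta=\Omega(\tau/\sqrt T).
\]
Suppose it is $\|U_2\|$. Then $\|\bar u\|/\|U_2/\tau\|=O(\tau/T)\to0$. For large $T$ this gives
\[
\tau E(U_2/\tau)\ge\frac\tau{200}\|U_2/\tau\|^{2p}=\Omega(T^p\tau^{1-2p}).
\]
In the remaining case the first term of \eqref{pathwise} is $\Omega(\sqrt T)$. Both $\tau/\sqrt T$ and $T^p\tau^{1-2p}$ are of order $T^{(1-\theta)/2}$, which completes the proof. \qed

\end{document}
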